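# Optimal Certification of Spontaneous Phase Coherence in a Quasiparticle Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

A Bose–Einstein condensate (BEC) is expected to choose its own phase. For pumped quasiparticles such as magnons, this property separates condensation from a driven oscillation [1, 2]. The most direct evidence so far is due to Koster et al., who observed a coherent magnon precession whose phase is uniformly distributed from shot to shot [3]. However, a phase copied from external noise can give identical records. Here we show that the two cases can be separated, without a model of the condensate, by measuring how its phase locks to a probe as weak as the thermal noise. We derive the exact trade-off between this locking and the predictability of the phase from all external variables, including unobserved ones. Maximal locking forces the phase to be uniform and independent of all of them. Certifying a predictability below $p$ takes of order $p^{-4}$ shots, and no protocol scales better. Finally, we prove that a condensate growing from a single unstable mode reaches maximal locking in the weak-noise limit, even under a coherent pump. These theoretical results make the spontaneity of a condensate phase a quantity that can be bounded with a stated confidence.

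## 1 Main

Whether a pumped magnon gas creates its coherence or inherits it has been debated since its condensation at room temperature was first reported [1, 2]. Koster et al. [3] recorded both quadratures of the precession in an yttrium iron garnet (YIG) film. They found a stable phase within each shot and a flat phase histogram over 1000 shots, and concluded that the phase is independent of external sources. Related evidence includes heterodyne detection of a photon condensate [4], injection locking of a parametrically generated magnon oscillation [5] and ring-shaped quadrature distributions of a magnonic time crystal [6]. These observations establish coherence and exclude a fixed phase offset. They do not bound the influence of external signals that change between shots.

We obtain such a bound and show that it is optimal. The approach builds on three known ideas. First, a seed at the noise level biases the decay of an unstable state [7, 8]. Second, the response of an uncharacterised device to inputs of bounded energy can certify randomness, as in semi-device-independent random number generators with discrete outputs [9–11]. Third, a response implies a minimum amount of fluctuation [12]. The usual second-moment form of this last principle leaves a predictability of 0.46 even for an ideal condensate under a weak probe. The bound derived here gives zero. To our knowledge, the exact trade-off for a continuous phase and the optimal scaling of the number of shots are new. Proofs are given in the Supplementary section.

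### 1.1 Spontaneous and inherited phases

Let $W$ be the thermal noise of the bath, normalised to unit Gaussian white noise. Let $\Lambda$ collect everything else that affects a shot, such as the pump waveform and its noise, the bias field, trigger jitter, detector noise and earlier shots. We make two assumptions.

**(A1)** $W$ is independent of $\Lambda$, and a probe field $h$ acts only by adding to $W$. The record of a shot is therefore $F(\Lambda,W+h)$ for some measurable map $F$.

**(A2)** The probe is $h=h_1\cos\theta+h_2\sin\theta$, where $\theta$ is uniform and independent of $(\Lambda,W)$. For a known $s>0$, its $L^2$ norm obeys $\|h\|^2/2\le s^2$ for all $\theta$. The profiles $h_1,h_2$ may be unknown and may depend on $\Lambda$.

Nothing is assumed about $F$. In particular, (A1) holds for the stochastic Landau–Lifshitz–Gilbert (LLG) equation with exchange and dipolar interactions, in any geometry and at any pump power (see Methods).

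Let $u=e^{i\varphi}$ be a phase factor extracted from the record by a fixed rule. Writing $\mathbb E_0$ for averages without the probe, we define the *predictability*

$$
P=\mathbb E\,\big|\mathbb E_0[u\mid\Lambda]\big|=\max_{\hat\varphi}\ \mathbb E_0\cos\big(\varphi-\hat\varphi(\Lambda)\big). \tag{1}
$$

A spontaneous phase has $P=0$, and an inherited one has $P=1$. The first harmonic of a histogram measures only $|\mathbb E_0u|$, which is a *lower* bound on $P$.

Unprobed records give no upper bound below 1. Whatever their distribution, it is reproduced by giving $\Lambda$ that distribution and setting $F=\Lambda$. The ambiguity also has a natural physical form. Call a circular complex Gaussian variable of unit mean square *standard*, and suppose that the condensate amplifies the seed

$$
\sqrt{1-\rho^2}\,\xi+\rho\,\Lambda . \tag{2}
$$

Here $\xi$ is thermal, $\Lambda$ is noise from the pump amplifier, and both are standard. Every unprobed statistic is then independent of $\rho$, while $P$ runs from 0 to 1. Phase-locking the generators does not remove such noise.

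### 1.2 Phase locking of the BEC

With the probe on, one measures the *locking visibility*

$$
V=\mathbb E\cos(\varphi-\theta).
$$

For standard $\xi$, and with $I_n$ the modified Bessel functions, define

$$
w(r)=e^{-s^2}I_1(2sr),\qquad q=w(|\xi|)\frac{\xi}{|\xi|},\qquad S(b)=\mathbb E|q+b| .
$$

The value $S(0)$ is the mean phase cosine of a sinusoid in Gaussian noise [13],

$$
S(0)=R(s)=\frac{\sqrt\pi}{2}\,s\,e^{-s^2/2}\big[I_0(s^2/2)+I_1(s^2/2)\big].
$$

**Theorem 1.** *Assume (A1) and (A2).*

*(a) For every $b\ge0$, $V+bP\le S(b)$. Hence $V\le R(s)$ and*

$$
P\le\Pi_s(V):=\inf_{b>0}\frac{S(b)-V}{b}. \tag{3}
$$

*(b) For every $V\in(0,R(s)]$, some source attains equality in (3). Its unprobed record can be chosen to be monochromatic, with an exactly uniform phase.*

*(c) There is a uniform phase factor $u_{\rm th}$, independent of $\Lambda$, such that*

$$
P\le\mathbb E_0|u-u_{\rm th}|\le\sqrt{2K\,[R(s)-V]},\qquad K=\frac{\sqrt\pi\,e^{s^2}}{s}. \tag{4}
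$$

By part (b), the bound cannot be improved even by adding a perfectly flat histogram and a perfect coherence value, the two criteria of ref. [3]. Part (c) controls every harmonic, because $|u^m-u_{\rm th}^m|\le m|u-u_{\rm th}|$. At $V=R(s)$ the phase is exactly uniform and statistically independent of $\Lambda$.

For a weak probe, $s\to0$, the boundary of (3) has the parametric form

$$
\frac{V}{R(s)}=e^{-\sigma^2/2}I_0(\sigma^2/2),\qquad P=R(\sigma),\qquad \sigma\ge0 . \tag{5}
$$

The worst case among all nonlinear dynamics is then a linear amplifier with a hidden seed of $\sigma$ times the thermal amplitude. In the same limit, the second-moment argument gives only $P^2\le1-\frac\pi4(V/R)^2$. The table evaluates both formulas.

| $V/R(s)$ | 1 | 0.995 | 0.969 | 0.886 | 0.645 | 0.309 |
|---|---|---|---|---|---|---|
| Optimal bound on $P$ | 0 | 0.09 | 0.22 | 0.42 | 0.71 | 0.93 |
| Second-moment bound | 0.46 | 0.47 | 0.51 | 0.62 | 0.82 | 0.96 |

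A nonlinear frequency shift can reduce $V$ at late times, so $u$ is best read during growth. The certificate can then be transferred to a later phase factor $u'$. Let $Z$ be any square-integrable estimate of $q$ formed from the record. Let $G(Z)$ be a prediction of $u'$, where $G$ has Lipschitz constant $L_G$ and satisfies $G(e^{i\psi}Z)=e^{i\psi}G(Z)$. The predictability of $u'$ obeys

$$
P'\le\mathbb E_0|u'-G(Z)|+L_G\Big[\mathbb E_0|Z|^2-2\,\mathrm{Re}\,\mathbb E(Ze^{-i\theta})+I_1(2s^2)\Big]^{1/2}. \tag{6}
$$

Every average on the right can be measured.

### 1.3 Number of shots

Successive shots need not be independent or identical. Let $\Lambda_j$ include the whole history before shot $j$, and assume (A1) and (A2) for each shot. Let $\bar P$ be the average of $|\mathbb E_0[u_j\mid\Lambda_j]|$ over $n$ shots. This is the mean predictability that each shot would have had with its probe off.

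**Theorem 2.** *Let $0<\beta<1/4$.*

*(a) Let $\hat V$ be the mean of $\cos(\varphi_j-\theta_j)$ over $n$ probed shots. With probability at least $1-\beta$,*

$$
\bar P\le\Pi_s(\hat V-\delta_n),\qquad \delta_n=\sqrt{2\ln(1/\beta)/n}. \tag{7}
$$

*(b) Let $0<p<\pi/4$. Call a test valid if it accepts an ideal amplifier of one thermal mode with probability at least $1-\beta$, and if, for every source, acceptance together with $\bar P\ge p$ has probability at most $\beta$. A valid test exists whenever*

$$
n>64\pi e\;p^{-4}\ln(1/\beta). \tag{8}
$$

*Every valid test, even one using complete records and adaptive probes of any strength, requires*

$$
n\ge2\Big[\Big(\frac{\pi}{4p}\Big)^2-1\Big]^2\ln\frac1{4\beta}. \tag{9}
$$

The optimal number of shots thus scales as $p^{-4}\ln(1/\beta)$ for small $p$ and $\beta$. We have not determined the best constant. At $\beta=0.05$, no test with 1000 shots can certify a predictability below 0.18, while about $10^6$ shots suffice for $p=0.2$.

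### 1.4 Emergence of a spontaneous phase

We next show that an interacting, coherently pumped system can pass the test. Consider any finite number of modes obeying the Itô equation

$$
dX=\big[f(t,X)+\varepsilon^2f_1(t,X)\big]dt+\varepsilon\,g(t,X)\,dW . \tag{10}
$$

The coefficients are smooth and have period $T_p$. They and their derivatives are bounded, if necessary after a cut-off far from the region visited. The parameter $\varepsilon$ is the ratio of thermal to macroscopic amplitude. Further external forces that are uniformly $o(\varepsilon)$ may be added. The spatially discretised stochastic LLG equation has this form, and no gauge symmetry is assumed.

We describe single-mode nucleation by three hypotheses.

**(H1)** The noise-free equation has a $T_p$-periodic, pump-locked solution $X_*(t)$. Its Floquet multipliers of largest modulus are one simple non-real pair $e^{(\lambda\mp i\omega)T_p}$ with $\lambda>0$. We write $c=\ell(t)(X-X_*)$ for the complex amplitude of this mode, where $\ell$ is its periodic left Floquet vector.

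**(H2)** The initial fluctuation is thermal: $X(0)=X_*(0)+\varepsilon x_0+o(\varepsilon)$, with $x_0$ linear in the bath noise at $t<0$.

**(H3)** The coupling $k(t)=\ell(t)g(t,X_*(t))$ is not identically zero. At multiples of $T_p$, the two detected quadratures, corrected for the known local-oscillator phase, are a smooth function of $X$. Its derivative at $X_*$ is invertible on the plane of the growing mode.

For example, take a lattice Gross–Pitaevskii gas with mode frequencies $\omega_j$, damping $\alpha$ and a reservoir at chemical potential $\hbar\mu$. Its exponents at zero amplitude are $\alpha(\mu-\omega_j)\mp i\omega_j$. Then (H1) holds if the lowest frequency $\omega_0$ is simple, $\mu>\omega_0$ and $\omega_0T_p\notin\pi\mathbb Z$. If $\mu$ differs from every $\omega_j$, the implicit function theorem and continuity of the multipliers preserve (H1) under any sufficiently weak periodic pump.

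The outcome of a shot is governed by one complex Gaussian variable, the seed

$$
\zeta=\ell(0)x_0+\int_0^\infty e^{-(\lambda-i\omega)t}\,k(t)\,dW(t). \tag{11}
$$

**Theorem 3.** *Assume (H1)–(H3), and let $\varepsilon\to0$.*

*(a) Read the signal at a multiple $t_r$ of $T_p$ with $t_r\to\infty$ and $\varepsilon e^{\lambda t_r}\to0$, and subtract its pump-locked value. After a deterministic linear calibration of the quadratures, its phase has $P\to0$. For every $s>0$, there is a probe ending before $t_r$ for which $V\to R(s)$.*

*(b) Let $X^\circ$ be the noise-free solution that starts from $X_*(0)$ displaced by the amplitude $\varepsilon\zeta$ in the growing mode. For every fixed $t_1$, $X-X^\circ\to0$ in probability, uniformly for $0\le t\le\lambda^{-1}\ln(1/\varepsilon)+t_1$. This remains true if the pump is switched off at a time $\lambda^{-1}\ln(1/\varepsilon)+O(1)$.*

*(c) The uncalibrated phase $\arg\zeta$ has density $\sqrt{1-\kappa^2}\big/\big(2\pi[1-\kappa\cos2(\varphi-\varphi_0)]\big)$ for some $\varphi_0$, with $\kappa<1$ and*

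$$
\kappa\le\max\left\{\kappa_0,\ \frac{\sinh\lambda T_p}{\sqrt{\sinh^2\lambda T_p+\sin^2\omega T_p}}\right\}. \tag{12}
$$

*Here $\kappa_0=|\mathbb E(\ell(0)x_0)^2|/\mathbb E|\ell(0)x_0|^2$ is the initial ellipticity, taken as zero if $\ell(0)x_0=0$.*

Within this class of systems, the theorem accounts for both observations of ref. [3]. Thermal noise selects the phase. Once $\zeta$ is fixed, noise causes no further dephasing during saturation and decay in this limit.

For a 7.8 GHz pump and a 3.3 GHz condensate [3], take $T_p$ to be two pump periods. An illustrative growth rate $\lambda=10^8\,\mathrm s^{-1}$ makes the second entry in (12) smaller than 0.032, whatever the pump waveform.

## 2 Discussion

A flat phase histogram excludes a fixed relation to the reference, but it is compatible with complete external control. One additional observable, the locking visibility, bounds the dependence on all external variables at once. The bound is the best possible, needs no model of the magnon interactions and tolerates drift and memory between shots. The set-up of ref. [3] would need a calibrated weak source with a random phase.

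We report no measurement and do not claim that the condensate of ref. [3] was externally seeded. Nor have we shown that its strongly pumped gas satisfies (H1)–(H3). Theorems 1 and 2 remain valid for a turbulent gas, but they credit only the randomness that the probe can trace to the bath. If chaotic collisions supply most of the seed, the bound on $P$ will be weak even though the phase may be spontaneous. Finally, the certificate concerns the origin of the phase. Distinguishing a thermalised condensate from a laser-like state still requires spectral information.

## 3 Methods

### 3.1 Probe Setup

In the stochastic LLG equation, the thermal field adds to the applied field [14]. In tesla, its correlations are

$$
\langle B_i(\mathbf r,t)B_j(\mathbf r',t')\rangle=\frac{2\alpha k_BT}{\gamma M_s}\,\delta_{ij}\,\delta(\mathbf r-\mathbf r')\,\delta(t-t').
$$

Here $\alpha$ is the Gilbert damping, $\gamma$ the gyromagnetic ratio, $M_s$ the saturation magnetisation and $T$ the temperature. A probe $\delta\mathbf B_\theta$ is therefore exactly a shift of the noise, and one may take

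$$
s^2=\frac{\gamma M_s}{4\alpha k_BT}\,\max_\theta\int dt\int_{\rm sample}d^3r\,|\delta\mathbf B_\theta|^2 .
$$

Any upper estimate of this number gives a valid certificate. As an illustration, take YIG with $M_s=140$ kA/m and $\alpha=10^{-4}$ at 300 K. For a 100 ns probe over $1\,\mathrm{mm}^2\times2.1\,\mu\mathrm m$, $s=1$ corresponds to an r.m.s. field of 18 pT. A mode-matched stray field of this size would already rival the thermal seed.

The probe must not reach the record by a route that bypasses the sample, so the phase should be read after the probe has ended.

Theorems 1 and 2 also cover a quantum system coupled to an initially uncorrelated thermal bath of bosons. Such a bath is a Gaussian mixture of coherent states, and a probe shifts their labels. The labels play the role of $W$, and all remaining randomness is placed in $\Lambda$. Then $s^2=\max_\theta\sum_j|d_j|^2/\bar n_j$, where $d_j$ and $\bar n_j$ are the displacement and occupation of bath mode $j$.

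### 3.2 Data Analysis

The probe shape, read-out rule, phase offset and number of shots are fixed beforehand, for instance from separate training shots. A poor choice weakens the bound but cannot invalidate it. A fresh $\theta_j$ is then drawn for each shot, and $\hat V$ is inserted into (7).

## 4 Supplementary

### 4.1 The locking identity

We first construct a standard variable $\xi$, independent of $\Lambda$, such that every square-integrable function $Z$ of the record satisfies

$$
\mathbb E[Ze^{-i\theta}\mid\Lambda]=\mathbb E_0[Z\bar q\mid\Lambda]. \tag{13}
$$

Fix $\Lambda$ and put $e_\theta=(\cos\theta,\sin\theta)$. Define a linear map $B$ from $\mathbb R^2$ to probe profiles by $h=\sqrt2\,s\,Be_\theta$. By (A2), $\|B\|\le1$. Write $W(h)$ for the Wiener integral of $h$. The Gaussian vector $B^*W$, defined by $e\cdot B^*W=W(Be)$, has covariance $B^*B$. Take an auxiliary independent vector $x'\sim N(0,1_2)$ and set

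$$
x=B^*W+(1-B^*B)^{1/2}x',\qquad \xi=\frac{x_1+ix_2}{\sqrt2}=re^{i\psi}.
$$

The variable $\xi$ is standard for every $\Lambda$, and is therefore independent of $\Lambda$. Since $\sqrt2\,s\,e_\theta\cdot x=2sr\cos(\theta-\psi)$, averaging over $x'$ at fixed $\theta$ gives

$$
\mathbb E_0\big[e^{2sr\cos(\theta-\psi)-s^2}\,\big|\,\Lambda,W\big]=e^{W(h)-\|h\|^2/2}.
$$

By the Cameron–Martin formula [15], the right side is the density of the law of $W+h$ relative to that of $W$. Multiply by $Ze^{-i\theta}$ and average over $W$ and $\theta$. Equation (13) follows from

$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta}e^{2sr\cos(\theta-\psi)-s^2}=w(r)e^{-i\psi}=\bar q .
$$

The radius $r$ has density $2re^{-r^2}$. Standard Bessel integrals give $\mathbb Ew=R(s)$ and $\mathbb Ew^2=I_1(2s^2)$. Also, $I_1(x)\ge x/2$ and $\mathbb E(1/r)=\sqrt\pi$ give $\mathbb E(1/w)\le K$.

### 4.2 Proof of Theorem 1

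The argument for (a) is a circle-valued analogue of the extremality of half-spaces in the Gaussian level-one inequality [16].

**(a)** Choose a unit complex number $\hat u(\Lambda)$ along $\mathbb E_0[u\mid\Lambda]$. By (13),

$$
\mathbb E[\cos(\varphi-\theta)\mid\Lambda]+b\,\big|\mathbb E_0[u\mid\Lambda]\big|
=\mathrm{Re}\,\mathbb E_0\big[u\,\overline{(q+b\hat u)}\,\big|\,\Lambda\big]\le S(b). \tag{14}
$$

The last step uses $|u|=1$, the rotation invariance of $q$ and its independence of $\Lambda$. Averaging over $\Lambda$ proves (a).

**(b)** Let $\xi$ be one thermal mode, which the probe shifts by $se^{i\theta}$. Let $\Lambda$ be a uniform angle, and take the record $ue^{-i\omega t}$ with

$$
u=\frac{q+be^{i\Lambda}}{|q+be^{i\Lambda}|}.
$$

Rotation invariance makes $u$ uniform when the probe is off. The guess $\hat\varphi=\Lambda$ gives $V+bP\ge S(b)$, so equality holds. By dominated convergence, $V=\mathrm{Re}\,\mathbb E[\bar q(q+b)/|q+b|]$ is continuous in $b$. It equals $R(s)$ at $b=0$ and tends to zero as $b\to\infty$. Every $V\in(0,R(s))$ is therefore attained with equality in (3).

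For the endpoint, Jensen's inequality in the angle of $q$ gives $S(b)\le\mathbb E\sqrt{w^2+b^2}\le R(s)+Kb^2/2$. Hence

$$
\Pi_s(V)\le\sqrt{2K[R(s)-V]}\qquad\text{for }V\le R(s). \tag{15}
$$

The source with $b=0$ thus has $P=\Pi_s(R(s))=0$.

**(c)** Put $u_{\rm th}=\xi/|\xi|$. Equation (13) gives

$$
R(s)-V=\mathbb E_0\big[w\,(1-\mathrm{Re}\,u\bar u_{\rm th})\big]=\tfrac12\,\mathbb E_0\big[w\,|u-u_{\rm th}|^2\big].
$$

The Cauchy–Schwarz inequality and $\mathbb E(1/w)\le K$ yield the second inequality in (4). The first follows from $\mathbb E_0[u_{\rm th}\mid\Lambda]=0$. ∎

**Weak probes.** Put $b=s\sigma$. As $s\to0$, $q/s\to\xi$ in $L^2$ and $R(s)/s\to\sqrt\pi/2$. For the extremal source, $P\to\mathbb E\cos\arg(\xi+\sigma)=R(\sigma)$. Gaussian integration by parts gives

$$
\frac Vs\to\mathbb E\Big[\bar\xi\,\frac{\xi+\sigma}{|\xi+\sigma|}\Big]=\mathbb E\frac1{2|\xi+\sigma|}=\frac{\sqrt\pi}2e^{-\sigma^2/2}I_0(\sigma^2/2),
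$$

which is (5). The second-moment bound follows by applying Cauchy–Schwarz to $V=\mathrm{Re}\,\mathbb E_0[(u-\mathbb E_0[u\mid\Lambda])\bar q]$, which gives $V^2\le(1-P^2)I_1(2s^2)$.

**Later phases.** By (13), the square bracket in (6) equals $\mathbb E_0|Z-q|^2$. The covariance of $G$ under rotations gives $\mathbb E_0[G(q)\mid\Lambda]=0$. Thus $P'\le\mathbb E_0|u'-G(q)|$, and the triangle and Cauchy–Schwarz inequalities give (6).

### 4.3 Proof of Theorem 2

**(a)** Let $v_j=\mathbb E[\cos(\varphi_j-\theta_j)\mid\Lambda_j]$, and let $\bar v$ be its average over the shots. By (14), $\bar v+b\bar P\le S(b)$ for all $b\ge0$, so $\bar P\le\Pi_s(\bar v)$. The variables $\cos(\varphi_j-\theta_j)-v_j$ are martingale differences, each with a conditional range of length 2. The Azuma–Hoeffding inequality [17] gives

$$
\Pr(\hat V-\bar v>\delta_n)\le e^{-n\delta_n^2/2}=\beta .
$$

Since $\Pi_s$ is non-increasing, (7) follows.

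**(b), sufficiency.** Choose $s^2=1/2$, so that $K^2=2\pi e$, and accept if $\hat V\ge R(s)-\delta_n$. With a matched probe the ideal source has $V=R(s)$. Hoeffding's inequality shows that it is accepted with probability at least $1-\beta$. For any source, outside an event of probability at most $\beta$, acceptance implies $\bar v\ge R(s)-2\delta_n$. Then (15) gives $\bar P^2\le4K\delta_n$, which is below $p^2$ under (8).

**(b), necessity.** Let $d$ be the probe component in the amplified mode. The ideal record is a function of $\xi+d$. Compare it with the same function of $\xi+d+\sqrt\tau\,\Lambda$, where $\Lambda$ is standard and is redrawn in each shot.

Without a probe, the normalised seed $\zeta'=(\xi+\sqrt\tau\Lambda)/\sqrt{1+\tau}$ has correlation $\rho=\sqrt{\tau/(1+\tau)}$ with $\Lambda$. Expand $\nu(x)=x/|x|$ into Hermite components $\nu_m$ of degree $m$. Mehler's formula [15] gives

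$$
P\ge\mathrm{Re}\,\mathbb E\big[\nu(\zeta')\overline{\nu(\Lambda)}\big]=\sum_m\rho^m\|\nu_m\|^2\ge\rho\,\big|\mathbb E[\nu(\Lambda)\bar\Lambda]\big|^2=\frac{\pi\rho}4 .
$$

Choose $1/\tau=(\pi/4p)^2-1$, so that $P\ge p$.

For every $d$, the relative entropy of the ideal seed with respect to the second seed is

$$
\ln(1+\tau)-\frac{\tau}{1+\tau}\le\frac{\tau^2}2 .
$$

By the chain rule and data processing, the two complete experiments have relative entropy $D\le n\tau^2/2$, also for adaptive probes. The Bretagnolle–Huber inequality states that the two error probabilities of any test sum to at least $e^{-D}/2$ [18]. Hence $4\beta\ge e^{-n\tau^2/2}$, which is (9). ∎

### 4.4 Proof of Theorem 3

Reducing an instability to a Gaussian seed is a classical method [19, 20]. We give the argument for periodic pumping in full.

**Rescaling.** By Floquet's theorem, a periodic linear change of coordinates splits $X-X_*$ into $c$ and a real vector $y$. The linearised equations are $\dot c=(\lambda-i\omega)c$ and $\dot y=Ay$, where every eigenvalue of $A$ has real part below $\lambda$. Put

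$$
a(t)=\varepsilon e^{\lambda t},\qquad U=\frac{(e^{i\omega t}c,\;y)}{a(t)},\qquad \mathcal A=0\oplus(A-\lambda).
$$

Taylor expansion of (10) gives

$$
dU=\mathcal AU\,dt+a(t)N(t,U)\,dt+\Gamma_0(t)\,dW+dE .
$$

With constants $C$ independent of $\varepsilon$, the terms satisfy:

- $N(t,0)=0$ and $|N(t,U)-N(t,U')|\le C(|U|+|U'|)|U-U'|$.
- $\Gamma_0$ is deterministic, independent of $\varepsilon$ and $O(e^{-\lambda t})$.
- $dE=\Gamma_1\,dW+o(1)e^{-\lambda t}dt$, with $|\Gamma_1|\le C\varepsilon|U|$.

On $[0,\infty)$, $e^{\mathcal At}$ is bounded and $\mathcal Ae^{\mathcal At}$ is integrable. For a continuous semimartingale $m$ with $m(0)=0$, integration by parts gives

$$
\int_0^te^{\mathcal A(t-t')}dm(t')=m(t)+\int_0^t\mathcal Ae^{\mathcal A(t-t')}m(t')\,dt' . \tag{16}
$$

This expression is bounded by $C\sup_{t'\le t}|m(t')|$. If $m$ converges as $t\to\infty$, the $y$ component of (16) tends to zero.

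Let $U_L$ solve the equation without $N$ and $E$, starting from the coordinates of $x_0$. It does not depend on $\varepsilon$. The martingale $\int\Gamma_0\,dW$ is bounded in $L^2$ and therefore converges. By (16), $U_L$ is almost surely bounded and tends to $(\zeta,0)$.

**Control of the nonlinearity.** Work on the event $\sup|U_L|\le M$, whose probability tends to one as $M\to\infty$. Choose a small $a_0=a_0(M)$ and define $t_a$ by $a(t_a)=a_0$, so that $t_a=O(\ln(1/\varepsilon))$. Stop the process at $t_a$ or when $|U|$ reaches $2M$, whichever comes first.

Doob's inequality bounds the mean squared supremum of the stopped martingale $\int\Gamma_1dW$ by $C\varepsilon^2M^2t_a$, which tends to zero. By (16), $E$ and the initial error therefore contribute at most some $\eta$, with $\eta\to0$ in probability. Up to the stopping time,

$$
|U(t)-U_L(t)|\le\eta+CM^2a(t). \tag{17}
$$

Take $CM^2a_0\le M/2$. Whenever $\eta<M/2$, the level $2M$ is not reached, and (17) holds up to $t_a$.

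**Part (c).** Let $\zeta_1$ be the integral in (11), and put $x=e^{-2\lambda T_p}$. The Itô isometry and a sum over periods give

$$
\mathbb E|\zeta_1|^2=\frac{\int_0^{T_p}e^{-2\lambda t}|k|^2dt}{1-x},\qquad
\mathbb E\zeta_1^2=\frac{\int_0^{T_p}e^{-2(\lambda-i\omega)t}\,kk^{\mathsf T}dt}{1-xe^{2i\omega T_p}} .
$$

Since $|kk^{\mathsf T}|\le|k|^2$, the ratio $|\mathbb E\zeta_1^2|/\mathbb E|\zeta_1|^2$ is at most $(1-x)/|1-xe^{2i\omega T_p}|$. This equals the second entry in (12). It is below one because the multipliers are non-real.

The two terms of (11) are independent and centred, and $\mathbb E|\zeta_1|^2>0$ by (H3). Hence $\kappa=|\mathbb E\zeta^2|/\mathbb E|\zeta|^2$ obeys (12) and is below one. The principal variances of $\zeta$ are proportional to $1\pm\kappa$. Integrating its Gaussian density over the radius gives the stated angular density.

**Part (a).** Since $M$ is arbitrary, (17) gives $U(t_r)\to(\zeta,0)$ in probability. By (H3), the subtracted signal is

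$$
a(t_r)\big[L(e^{-i\omega t_r}\zeta)+o(1)\big]
$$

with an invertible real-linear map $L$. Because $\kappa<1$, there is a real-linear map $J$ that makes $\xi=J\zeta$ standard. Apply $Je^{i\omega t_r}L^{-1}$ to the signal. The resulting phase factor $u$ tends to $\xi/|\xi|$ in probability.

The variable $\xi$ is standard and linear in the noise. Hence $\xi=[W(\hat h_1)+iW(\hat h_2)]/\sqrt2$ for orthonormal profiles $\hat h_1,\hat h_2$. Choose the probe $h=\sqrt2\,s(\hat h_1\cos\theta+\hat h_2\sin\theta)$. Equation (13) and dominated convergence give

$$
V=\mathrm{Re}\,\mathbb E_0[u\bar q]\to\mathbb E|q|=R(s).
$$

Cutting the probe off at $t_r/2$ does not increase its norm and changes it by $o(1)$ in norm. By the Cameron–Martin formula, this changes $V$ by $o(1)$. Theorem 1(c) now gives $P\to0$.

**Part (b).** The rescaled noise-free solution $U^\circ$ starts at $(\zeta,0)$, and $|\zeta|\le M$. The argument leading to (17) shows that $|U^\circ|\le2M$ up to $t_a$. Put $\Delta=|U-U^\circ|$ and $\Delta_L=|U_L-(\zeta,0)|$. Subtracting the two integral equations gives

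$$
\Delta(t)\le\Delta_L(t)+\eta+CM\int_0^ta(t')\Delta(t')\,dt' .
$$

Since $\int_0^{t_a}a\,dt\le a_0/\lambda$, Gronwall's inequality yields

$$
\Delta(t)\le\Delta_L(t)+C_M\Big(\eta+\int_0^{t_a}a\,\Delta_L\,dt'\Big).
$$

The function $\Delta_L$ is bounded and vanishes at infinity, while $a\to0$ on every fixed time interval. Hence both $\int_0^{t_a}a\Delta_L\,dt$ and $\sup_{t\le t_a}a\Delta_L$ tend to zero. It follows that $\sup_{t\le t_a}|X-X^\circ|\le C\sup_{t\le t_a}a\Delta\to0$ in probability on the chosen event.

The remaining interval has a length independent of $\varepsilon$, and $a_0$ can be chosen so that any switch-off comes after $t_a$. On this interval the noise and the additional drift terms tend to zero uniformly in probability. The drift $f$ is Lipschitz, so a second use of Gronwall's inequality extends the convergence to the whole interval. Letting $M\to\infty$ completes the proof. ∎
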